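\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conditions}[theorem]{Conditions}
\newtheorem{example}{Example}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{The Hamilton-Waterloo and Generalized Oberwolfach Problems on Large Complete Equipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized Oberwolfach problem asks whether a regular graph can be decomposed into a prescribed list of $2$-factors, and the Hamilton-Waterloo problem is the case of two isomorphism types. We solve both problems for all but finitely many complete equipartite graphs, with no restriction on the cycle lengths. With four or more parts every list can be realized, and with two parts every list of bipartite factors can. With three parts there are obstructions, which we determine exactly. For the Hamilton-Waterloo problem there is only one: all the factors but one are triangle factors, and the last has a cycle whose length is not divisible by $3$. The proof rests on a decomposition theorem for blow-ups of any regular graph. We also apply it to solve the Oberwolfach problem on complete cyclic multipartite graphs with large parts.
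\end{abstract}

\section{Introduction}
A $2$-factor of a graph is a spanning union of disjoint cycles, and may be thought of as a seating plan for round tables. Ringel's Oberwolfach problem, which dates from 1967, asks whether $K_v$ splits into copies of a prescribed $2$-factor. In the Hamilton-Waterloo problem two $2$-factors are prescribed, together with the number of times each is to be used. In the generalized Oberwolfach problem an arbitrary list is prescribed. When the degree is odd, one $1$-factor is left over.

The same three questions arise for the complete equipartite graph $K_{(n:m)}$, which has $m$ parts of size $n$. For a single type of factor, Piotrowski \cite{P} settled the case of two parts, Liu \cite{Liu} the case of equal cycle lengths, and Bryant, Danziger and Pettersson \cite{BDP} the case of bipartite factors. Further families were found by Bahmanian and \v{S}ajna \cite{BS}. Keranen and Pastine \cite{KP} took up the Hamilton-Waterloo problem on these graphs, following constructions for three parts in \cite{AKKPO}. For odd $m$, and under arithmetic conditions on $x,y,z,w$, they decomposed $K_{(xyzw:m)}$ into $C_{xzm}$-factors and $C_{yzm}$-factors when neither is used exactly once. They also obtained non-uniform versions. Their work, like the later papers \cite{BDT,BDPT}, builds on factorizations of the complete cyclic multipartite graph $C_{(n:g)}$, a $g$-cycle with every vertex blown up to $n$ vertices.

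For arbitrary factors, the strongest results concern large orders. Glock, Joos, Kim, K\"uhn and Osthus \cite{GJKKO} solved the Oberwolfach and Hamilton-Waterloo problems for large complete graphs. Keevash and Staden extended this to all lists and to typical graphs. Here a graph of order $v$ and density $p$ is $(\eps,t)$-typical if every set $S$ of at most $t$ vertices has $((1\pm\eps)p)^{|S|}v$ common neighbors.

\begin{theorem}[\cite{KS}]\label{KS}
For every $\alpha>0$ there are $t,\eps,v_0$ such that every $(\eps,t)$-typical $2k$-regular graph of order $v\ge v_0$ with $k>\alpha v$ decomposes into any $k$ prescribed $2$-factors.
\end{theorem}

Very recently Kang, Methuku and Oviedo \cite{KMO} replaced typicality by asymptotically sharp degree conditions. Degree $(3/4+o(1))v$ always suffices. Degree $(2/3+o(1))v$ suffices if the factors have no triangles, and $(5/8+o(1))v$ if they have no cycles of length $3$ or $4$. Since $K_{(n:m)}$ has degree $(1-1/m)v$, this covers $m\ge5$. It does not cover two parts, three parts when cycles of length $3$ or $4$ occur, or four parts when triangles occur. With three parts the expected answer is in fact false. After $n-1$ triangle factors are removed from $K_{(n:3)}$, every vertex has one neighbor left in each other part, so every remaining cycle has length divisible by $3$.

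In this paper we determine exactly which lists of $2$-factors decompose $K_{(n:m)}$, whenever $mn$ exceeds an absolute constant (Theorem \ref{main}). For $m\ne3$ the obvious conditions suffice. For $m=3$ each factor $F$ has a capacity $\nu(F)$, given by an explicit formula. If at least six factors are not triangle factors, a decomposition exists precisely when, for each factor, the number of its cycles of length not divisible by $3$ is at most the total capacity of the other factors. A finer form of this condition characterizes all lists. For the Hamilton-Waterloo problem on three parts, the example above is the only obstruction (Corollary \ref{HW}). We do not compute the constant, and make no claim about small orders.

The main tool is Theorem \ref{completion}, which applies to blow-ups of any fixed regular graph. It takes from \cite{KS} the encoding of factors by wheels, and the idea of twisting a wheel so that it represents a path. As in \cite{KS,KMO}, we set aside a random structure, pack most of each factor, and then complete the packing exactly. The two deep inputs are a design theorem of Keevash \cite{K} and a matching theorem of Ehard, Glock and Joos \cite{EGJ}. The new difficulty is that every vertex must receive the correct degree into every part. This is the source of the obstructions, and Sections \ref{cyclic}--\ref{four} determine when it can be arranged. We use Theorem \ref{KS} only when $m$ is large, and we do not use \cite{KMO}.

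\section{Basic Definitions and Results}
A $[\ell_1^{q_1},\ldots,\ell_r^{q_r}]$-factor has $q_j$ cycles of length $\ell_j$. A $C_\ell$-factor has only cycles of length $\ell$.

\begin{definition}
Let $R$ be a graph, whose vertices we call \emph{colors}. The \emph{blow-up} $R[n]$ has a part $V_a$ of size $n$ for each color $a$, and contains all edges between $V_a$ and $V_b$ for $ab\in E(R)$. Thus $K_{(n:m)}=K_m[n]$ and $C_{(n:g)}=C_g[n]$.

An \emph{$R$-coloring} of a graph is a homomorphism to $R$. It is \emph{equitable} if all colors are used equally often. An \emph{$ab$-edge} has ends colored $a$ and $b$. The \emph{profile} $p(x)$ of a vertex is the vector whose $b$-coordinate counts the neighbors of $x$ of color $b$. We write $\e_b$ for the unit vectors.
\end{definition}

We write $\alpha\ll\beta$ if $\alpha$ is sufficiently small in terms of $\beta$. Claims made \emph{with high probability} follow from a union bound over polynomially many events, together with Chernoff's bound or the bounded differences inequality \cite{McD}. The latter states that if $X$ depends on independent choices, and the $j$th choice affects $X$ by at most $c_j$, then $\mathbb P(|X-\mathbb EX|>y)\le2\exp(-2y^2/\sum c_j^2)$.

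\begin{definition}
Let $H$ be a connected graph. An \emph{$H$-partite graph} $J$ has parts $U_x$, $x\in V(H)$, and has edges only between parts $U_x,U_y$ with $xy\in E(H)$. Let $d_{xy}$ be the density of this pair. We call $J$ \emph{balanced} if each vertex of $U_x$ has the same number of neighbors in all the parts $U_y$ with $xy\in E(H)$. We call $J$ \emph{$(c,h)$-typical} if, for every $x$, every set $S$ of at most $h$ vertices from these parts has
\begin{equation}\label{typ}
(1\pm c)\,|U_x|\prod_{y} d_{xy}^{\,|S\cap U_y|}
\end{equation}
common neighbors in $U_x$. A \emph{partite $H$-decomposition} is a decomposition into copies of $H$ in which each $x$ lies in $U_x$.
\end{definition}

The next two theorems are special cases of the results cited.

\begin{theorem}[{\cite[Theorem 1.7]{K}}]\label{keevash}
For every connected graph $H$ and $d>0$ there are $c>0$, $h$ and $n_0$ such that the following holds for $n\ge n_0$. Every balanced $(c,h)$-typical $H$-partite graph with all $d_{xy}\ge d$ and all part sizes in $[n/4,n]$ has a partite $H$-decomposition.
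\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{EGJ}}]\label{egj}
For every $r\ge2$ there is $\eps>0$ such that the following holds for large $\Delta$. Let $\mathcal H$ be an $r$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1/2}$, and at most $\exp(\Delta^{\eps^2})$ edges. Take at most $\exp(\Delta^{\eps^2})$ nonnegative weight functions $\omega$ on its edges, each with $\omega(E(\mathcal H))\ge\Delta^{3/2}\max\omega$. Then there is a matching $M$ with $\omega(M)=(1\pm\Delta^{-\eps})\omega(E(\mathcal H))/\Delta$ for all of them.
\end{theorem}

In a hypergraph with weighted edges, the \emph{load} of a vertex or a pair of vertices is the total weight of the edges containing it.

\begin{lemma}\label{matching}
Fix $r\ge2$ and $0<\eta<1/2$, and let $n$ be large. Consider a hypergraph on at most $n^3$ vertices whose edges have between $2$ and $r$ vertices and have nonnegative weights. Suppose that every vertex has load in $[1-\eta,1]$ and every pair has load at most $n^{-1/2}$. Given at most $n^2$ vertex sets $T$, there is a matching that misses at most $2\eta|T|+n^{1/2}$ vertices of each $T$.
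\end{lemma}
\begin{proof}
Keep each edge independently with probability $n^{1/2}$ times its weight. With high probability all codegrees are at most $\log^2n$, and all degrees lie between $(1-\eta-o(1))\Delta$ and $\Delta$, where $\Delta=(1+o(1))n^{1/2}$. Add private vertices to the edges to make them of size $r$. Apply Theorem \ref{egj} with $\omega(f)=|f\cap T|$ for each $T$ of size at least $n^{1/2}$.
\end{proof}

To embed a few factors one at a time we use the exchange argument of Sauer and Spencer \cite{SS}.

\begin{lemma}\label{swap}
Let $F$ be $2$-regular, let $B$ have maximum degree at most $D$, and let $\phi:V(F)\to V(B)$ be a bijection. Take disjoint independent sets of $F$, called classes, each of size greater than $4D$. Suppose that no edge with both ends outside the classes is mapped into $B$. Then the images can be permuted within the classes so that no edge of $F$ is mapped into $B$.
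\end{lemma}
\begin{proof}
An edge mapped into $B$ has an end $x$ in a class. At most $2D$ vertices $x'$ have $\phi(x')$ adjacent in $B$ to the image of a neighbor of $x$. At most $2D$ have a neighbor whose image is adjacent in $B$ to $\phi(x)$. Exchange the image of $x$ with that of a vertex of its class that is of neither kind. This lowers the number of edges mapped into $B$.
\end{proof}

\section{Partite Decompositions with Cells}
Our auxiliary graphs will not be typical, because a vertex cannot fill two positions in the same factor. In this section we extend Theorem \ref{keevash} to allow for such conflicts. We first show how to correct the degrees in an edge labeling.

\begin{conditions}\label{labels}
Let $\Gamma$ be a bipartite graph with sides $A,B$ of size at most $n$, each edge of which carries one of at most $q$ labels. Let $\mathcal A,\mathcal B$ be families of nonempty subsets of $A,B$, and let $\omega>0$.
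\begin{enumerate}[a)]
\item Each family has a connected intersection graph. Any two members that meet, possibly equal, share at least two vertices.
\item Each label $\lambda$ has a \emph{support} $(A_\lambda,B_\lambda)\in\mathcal A\times\mathcal B$ containing the ends of its edges. Every pair in $\mathcal A\times\mathcal B$ is a support.
\item If $A_\lambda\cap A_{\lambda'}\ne\emptyset$ and $v,v'\in B_\lambda\cap B_{\lambda'}$ are distinct, then at least $\omega n$ vertices $u$ have $uv$ labeled $\lambda$ and $uv'$ labeled $\lambda'$. The same holds with the sides exchanged.
\end{enumerate}
\end{conditions}

\begin{lemma}\label{relabel}
For all $q,\omega$ there is $C$ such that the following holds under Conditions \ref{labels} when $1\le D\le n/C$. Let $f_\lambda(v)$ be integers that vanish outside $A_\lambda\cup B_\lambda$ and are within $D$ of the $\lambda$-degree of $v$. Suppose that
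\[
\sum_\lambda f_\lambda(v)=\deg_\Gamma(v)\quad\text{for all }v,\qquad \sum_{v\in A}f_\lambda(v)=\sum_{v\in B}f_\lambda(v)\quad\text{for all }\lambda.
\]
Then we can relabel at most $CD$ edges at each vertex, respecting the supports, so that every $v$ has $\lambda$-degree $f_\lambda(v)$.
\end{lemma}
\begin{proof}
The \emph{excess} of $v$ in $\lambda$ is its $\lambda$-degree minus $f_\lambda(v)$. The excesses at a vertex always sum to zero. With the notation of c), a \emph{shift} at $v$ relabels an edge $uv$ from $\lambda$ to $\lambda'$. An \emph{exchange} at $v,v'$ also relabels $uv'$ from $\lambda'$ to $\lambda$, and so leaves the degrees of $u$ unchanged. Initially either move has at least $\omega n$ choices of $u$.

Suppose that at most $D'\le\omega n/8$ edges at each vertex have been touched. Then we can perform, on untouched edges, any list of moves at one side in which each vertex occurs at most $D'$ times. Indeed, at each move at most $4D'$ choices of $u$ involve a touched edge, and at most $\omega n/4$ have already been chosen $4D'/\omega$ times. We avoid both kinds, so afterwards $O(D')$ edges at each vertex have been touched. We use four such lists, each with $D'=O(D)$.

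First, the labels whose supports contain a given vertex of $A$ are connected under the relation $B_\lambda\cap B_{\lambda'}\ne\emptyset$. So shifts at vertices of $A$ remove all excess on $A$. The excesses of each label on $B$ then sum to zero.

Second, fix $A_0\in\mathcal A$. For each $Y\in\mathcal B$ choose one \emph{principal} label with support $(A_0,Y)$. If $B_\lambda=B_{\lambda'}$ and $A_\lambda\cap A_{\lambda'}\neq\emptyset$, we can pair the positive and negative units of excess of $\lambda$ and transfer them to $\lambda'$ by exchanges. Working along spanning trees, transfer all excess to the principal labels.

Third, remove all excess on $B$ by shifts at vertices of $B$ between principal labels. What remains lies on $A_0$, is in principal labels, and sums to zero for each label.

Fourth, use exchanges at pairs in $A_0$ to transfer all excess to a single principal label. Since the excesses at each vertex sum to zero, none remains.
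\end{proof}

\begin{lemma}\label{cells}
Let $H$ be a connected graph whose vertex set is partitioned into independent sets, called families. For all $d>0$ and $K\ge2$ there are $c>0$, $h$ and $n_0$ such that the following holds for $n\ge n_0$. Let $J$ be a balanced $H$-partite graph with densities at least $d$ and part sizes in $[dn,n]$, parts in the same family having equal size. Let $V(J)$ be partitioned into cells of size at most $K$, each contained in the union of the parts of one family. Suppose that \eqref{typ} holds for all sets $S$ of at most $h$ vertices in distinct cells. Then $J$ has a partite $H$-decomposition.
\end{lemma}
\begin{proof}
Implicit constants in this proof do not depend on $c$, and we take $h\ge2$. Let $u$ be the least part size. For a family $\varphi$ with parts of size $u_\varphi$, put $K_\varphi=\lceil Ku_\varphi/u\rceil$. Then $K_\varphi$ is bounded and $u/(2K)\le u_\varphi/K_\varphi\le u/K$.

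Number the vertices of each cell of $\varphi$ by a random injection into $\{1,\ldots,K_\varphi\}$. Do this twice, with all choices independent. The vertices with a given number in a given numbering form a \emph{zone} of $\varphi$. With high probability each part, and each common neighborhood to which \eqref{typ} applies, has a fraction $(1+o(1))/K_\varphi$ in each zone of its family. It also has a fraction $(1+o(1))/K_\varphi^2$ in the intersection of any two zones from different numberings.

A \emph{frame} $\lambda$ is a choice of one zone for each family. Let $U_x^\lambda$ be the part of $U_x$ in the chosen zone. A frame meets each cell at most once. Each vertex of $U_x$ lies in the same number $N_x$ of frames. Since families are independent, each edge between $U_x$ and $U_y$ lies in exactly $N_{xy}=N_x/K_\varphi$ frames, where $\varphi$ is the family of $y$. Label each edge with a random frame containing it, and let $J^\lambda$ be the graph of edges labeled $\lambda$, with parts $U_x^\lambda$.

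With high probability the following hold. Each $J^\lambda$ is $(O(c),h)$-typical, with densities $(1\pm O(c))d_{xy}/N_{xy}$. Each pair $U_x,U_y$ satisfies Conditions \ref{labels} with supports $(U_x^\lambda,U_y^\lambda)$ and with $\omega$ independent of $c$; for c), note that $v,v'$ share a zone and so lie in distinct cells. Finally, if $v\in U_x^\lambda$ has $\deg(v)$ neighbors in each adjacent part of $J$, then it has $\deg(v)/N_x\pm O(cn)$ neighbors in each adjacent part of $J^\lambda$.

Let $M_\lambda$ be the number of edges of $J^\lambda$ between one fixed pair of adjacent parts. As $H$ is connected, every adjacent pair has $M_\lambda\pm O(cn^2)$ edges in $J^\lambda$, and exactly $\sum_\lambda M_\lambda$ edges in $J$. For each $x$ choose a neighbor $y$, and for $v\in U_x$ let $f_\lambda(v)$ be the $\lambda$-degree of $v$ into $U_y$. If $U_x^\lambda$ and $U_x^{\lambda'}$ meet, then they share $\Omega(n)$ vertices. We can therefore pass $O(cn^2)$ units from $f_\lambda$ to $f_{\lambda'}$ while changing each value by $O(cn)$. Doing this along a spanning tree, we obtain $\sum_{v\in U_x}f_\lambda(v)=M_\lambda$ for all $x$ and $\lambda$.

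Apply Lemma \ref{relabel} with these targets to every adjacent pair of parts. Each $J^\lambda$ becomes balanced and remains $(O(c),h)$-typical. For suitable $h$ and small $c$, Theorem \ref{keevash} decomposes every $J^\lambda$.
\end{proof}

\section{Decomposing Blow-ups}
Let $R$ be a regular graph with $m$ vertices and at least one edge. Let $G$ be a $2k$-regular spanning subgraph of $R[n]$. Let $F_1,\ldots,F_k$ be $2$-regular graphs of order $mn$ with equitable $R$-colorings.

\begin{definition}
A \emph{pinning} gives some vertices of the factors images in $G$ of the same color. Vertices of the same factor must have distinct images. The edges with both ends pinned, over all factors, must go to distinct edges of $G$.

A color $a$ is \emph{settled} if all unpinned vertices of color $a$, in all factors, have the same profile $p_a$, and every $v\in V_a$ has profile
\[
kp_a+\sum_{x\text{ pinned to }v}(p(x)-p_a)
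\]
in $G$.

Join two neighbors $b,c$ of $a$ in $R$ if there is a color $d$ with the following property: at least $\kappa n$ factors have at least $\kappa n$ vertices of color $a$ with each of the profiles $\e_b+\e_d$ and $\e_c+\e_d$. The color $a$ is \emph{$\kappa$-flexible} if the resulting graph on the neighbors of $a$ is connected.
\end{definition}

\begin{conditions}\label{cond}
\leavevmode
\begin{enumerate}[a)]
\item Each vertex lies on at most $\eps n$ edges of $R[n]$ outside $G$, and is the image of at most $\eps n$ pinned vertices. Each factor has at most $\eps n$ pinned vertices.
\item For each $ab\in E(R)$, the factors together have as many $ab$-edges as $G$.
\item Every color is settled or $\kappa$-flexible.
\end{enumerate}
\end{conditions}

\begin{theorem}\label{completion}
For every $R$ and $\kappa>0$ there are $\eps>0$ and $n_0$ such that, if $n\ge n_0$ and Conditions \ref{cond} hold, then $G$ decomposes into $F_1,\ldots,F_k$ by color-preserving embeddings.
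\end{theorem}
\begin{proof}
We may assume that $\kappa\le1/(2m^2)$. We will embed everything except the interiors of some short walks, and then fill these in by Lemma \ref{cells}.

\step{Step 1: Links.}
Put $\ell_0=\lceil4m/\kappa\rceil$. A \emph{link} is a walk $x_0x_1\cdots x_\ell$ in a factor, of one of two kinds. A \emph{closed} link goes once around a cycle of length at most $2\ell_0$. An \emph{open} link is a path in a longer cycle, with $3\le\ell\le\ell_0$ and with ends of the same color. The vertices $x_1,\ldots,x_{\ell-1}$ are \emph{inner}. The \emph{type} of a link consists of its kind and its color sequence $a_0,\ldots,a_\ell$. Let $T$ be the number of types. A type is \emph{popular} in $F_i$ if $F_i$ has at least $\kappa n/(4\ell_0T)$ links of that type. We claim:
\begin{quote}
(P) If $F_i$ has at least $\kappa n$ vertices of color $a$ and profile $p$, then some type popular in $F_i$ has an inner vertex of color $a$ and profile $p$.
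\end{quote}
Every vertex on a cycle of length at most $2\ell_0$ is inner in a link. For a vertex $x$ of color $a$ on a longer cycle, take the walk through $x$ from the previous vertex of color $a$ to the next. These walks have total length at most $2mn$, so all but $\kappa n/2$ of them are links. Each link has fewer than $2\ell_0$ inner vertices, and (P) follows.

Take a small $\delta>0$ depending on $R$ and $\kappa$, and constants $\delta\gg\theta_0\gg\cdots\gg\theta_{T+1}=\eps$. For some $j$, no type is popular in a number of factors lying in $(\theta_{j+1}n,\theta_jn]$. Consider the factors with a popular type that is popular in at most $\theta_{j+1}n$ factors. There are at most $T\theta_{j+1}n$ of them. Embed them one at a time by Lemma \ref{swap}, extending the pinning. The classes are the unpinned vertices of each color. The graph $B$ consists of the edges of $R[n]$ outside $G$, the edges already used, and the pinned edges of other factors. Remove these factors from the list and from $G$, and keep the notation $k$ and $G$ for what remains.

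Put $\theta=\theta_j$ and $\eps_1=(2T+1)\theta_{j+1}$. Conditions \ref{cond} still hold, with $\eps_1$ in place of $\eps$ and with $\kappa n/2$ factors in the definition of flexibility. Let $W_t$ be the set of indices of the remaining factors in which $t$ is popular. From now on we consider only types with $W_t\ne\emptyset$, and these have $|W_t|\ge\theta n/2$.

By (P), each factor has, for each color, a popular type with an inner vertex of that color. Also, each $ab\in E(R)$ occurs in some type. Indeed, some factor has at least $n/m$ $ab$-edges, and hence at least $n/(2m^2)$ vertices of color $a$ with a common profile involving $b$.

Choose $\eta$ with $\eps_1\ll\eta\ll\theta$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $R,\kappa,\delta,\theta$, but not on $\eta$ unless a subscript says so. A set of edges, or of pairs (factor, vertex), is \emph{sparse} if each vertex and each factor occurs in it $O(\eta n)$ times.

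In each factor, greedily choose $\lfloor\delta n\rfloor$ links of each popular type. Choose them pairwise disjoint and nonadjacent, and avoiding the pinned vertices and their neighbors. This is possible because each vertex lies on boundedly many links. Contract each chosen link to a vertex of color $a_0$, called a \emph{knot}, and call the other vertices \emph{ordinary}. The result is a simple $R$-colored graph of maximum degree at most $2$, in which closed links have become isolated knots. Delete the pinned vertices, their neighbors, and $O(\eta n)$ further ordinary vertices, so that every component has at most $1/\eta$ vertices. These components are the \emph{pieces}.

\step{Step 2: A random reservation.}
Partition each $V_a$ into \emph{cells} of size $2$ or $3$, and let $\pi$ permute each cell cyclically. Put $\pi_t=\pi$ for open types and $\pi_t=\mathrm{id}$ for closed types. For a type $t$ and $0\le j<\ell$, introduce a \emph{role} $(t,j)$ for vertices of $V_{a_j}$ and a \emph{label} $[t,j]$ for $a_ja_{j+1}$-edges. A role with $j\ge1$ is \emph{inner}, and has profile $\e_{a_{j-1}}+\e_{a_{j+1}}$. Make the following choices independently.
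\begin{itemize}
\item For each $i$ and each cell, give at most one vertex of the cell one role in $F_i$. Each pair of a vertex and a role $(t,j)$ of its color with $i\in W_t$ has probability $\delta$.
\item Give each edge of $R[n]$ at most one label. Each label $[t,j]$ for its pair of colors has probability $\delta|W_t|/n$.
\end{itemize}
If $u$ holds $(t,0)$ in $F_i$, we also say that $\pi_t(u)$ holds $(t,\ell)$. A vertex is \emph{reserved} in $F_i$ if it holds some $(t,j)$ with $0\le j\le\ell$. As $\delta$ is small, the probabilities of being reserved or labeled are at most $1/2$.

The roles and labels define a graph $J_t$ for each type. It is $H$-partite, where $H$ is the wheel with rim length $\ell$. The hub part is $W_t$, and the rim parts $U_0,\ldots,U_{\ell-1}$ are disjoint copies of $V_{a_0},\ldots,V_{a_{\ell-1}}$. We join
\begin{itemize}
\item $i\in W_t$ to $v\in U_j$ if $v$ holds $(t,j)$ in $F_i$;
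\item $u\in U_j$ to $v\in U_{j+1}$, for $j\le\ell-2$, if $uv$ has label $[t,j]$;
\item $u\in U_{\ell-1}$ to $v\in U_0$ if $u\pi_t(v)$ has label $[t,\ell-1]$.
\end{itemize}
The families of $H$ are the hub and the sets of rim positions of equal color. A cell of $J_t$ is either a single element of $W_t$ or the set of all copies of the vertices of a cell of $R[n]$. It has size at most $6\ell_0$. Vertices in distinct cells involve distinct random choices, so the following hold with high probability, for any fixed $h$.
\begin{enumerate}[(R1)]
\item The densities of $J_t$ are $(1+o(1))\delta$ on the spokes and $(1+o(1))\delta|W_t|/n$ on the rim. Moreover \eqref{typ} holds with $c=o(1)$ for all sets of at most $h$ vertices in distinct cells.
\item Take a role $(t,j)$ of color $a$, an index $i\in W_t$, and at most two vertices in parts adjacent to $V_a$. Then $\Omega(n)$ holders of this role in $F_i$ are joined to these vertices by labeled edges.
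\item For labels $\lambda,\lambda'$ for $ab$-edges and distinct $v,v'\in V_b$, there are $\Omega(n)$ vertices $u\in V_a$ with $uv$ labeled $\lambda$ and $uv'$ labeled $\lambda'$.
\item Let $b,c$ be joined through $d$ in the definition of flexibility of $a$, and let $u,u'\in V_a$ lie in distinct cells. Then in $\Omega(n)$ factors $u$ and $u'$ hold inner roles with profiles $\e_b+\e_d$ and $\e_c+\e_d$ respectively.
\end{enumerate}
For (R4) we used (P).

\step{Step 3: Embedding most pieces.}
A cell is \emph{blocked} in $F_i$ if it contains the image of a pinned vertex of $F_i$. An edge is \emph{usable} if it lies in $G$ and is not the image of a pinned edge. We define four kinds of \emph{items}. In the second and third, the cell of $v$ must be unblocked in $F_i$.
\begin{itemize}
\item Each piece is an item, and is always \emph{present}.
\item The item $(i,v)$ is present if $v$ is not reserved in $F_i$.
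\item For $i\in W_t$ and $v\in V_{a_0}$, the item $(i,t,v)$ is present if $v$ holds $(t,0)$ in $F_i$.
\item Each usable edge is an item, and is present if it is unlabeled.
\end{itemize}
Consider a color-preserving map $\psi$ from a piece $P$ of $F_i$ to $V(G)$. Sending a knot of type $t$ to $v$ means sending $x_0$ to $v$ and $x_\ell$ to $\pi_t(v)$, so each edge of $P$ has an image. Call $\psi$ a \emph{placement} if the vertices of $P$ go to distinct unblocked cells and its edges go to usable edges. It \emph{needs} the item $P$, the images of its edges, $(i,\psi(x))$ for each ordinary vertex $x$, and $(i,t,\psi(x))$ for each knot $x$ of type $t$. These items are present independently, and the probability $p_\psi$ that all are present is $\Omega_\eta(1)$. If they are, let them form an edge of a hypergraph on the present items, with weight $n^{-|P|}/p_\psi$. Coinciding edges are merged and their weights added.

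Conditional on an item $z$ being present, its expected load is
\begin{equation}\label{load}
\frac{1}{\mathbb P(z\text{ is present})}\sum_{\psi\text{ needs }z}n^{-|P|}.
\end{equation}
We claim that this is $1\pm O(\eta)$. A uniformly random color-preserving map of $P$ is a placement with probability $1-O_\eta(\eps_1)\ge1-\eta$. This remains true if we prescribe the image of one vertex in an unblocked cell, or of one edge as a usable edge between unblocked cells. The claim follows for pieces. For the other three kinds it follows from these counts.
\begin{itemize}
\item The chosen links of $F_i$ have $n\,\mathbb P(v\text{ is reserved})\pm O(1)$ vertices of the color of $v$. So its pieces have $(\mathbb P(v\text{ is not reserved})\pm O(\eta))n$ ordinary vertices of that color.
\item The pieces of $F_i$ have $\lfloor\delta n\rfloor$ knots of each popular type.
\item For an $ab$-edge $uv$, the chosen links of all factors have $n^2\,\mathbb P(uv\text{ is labeled})\pm O(n)$ $ab$-edges. By Condition \ref{cond}b), the pieces have $(\mathbb P(uv\text{ is unlabeled})\pm O(\eta))n^2$ of them. Only $O(\eps_1n)$ factors block the cell of $u$ or of $v$.
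\end{itemize}

For distinct items $z,z'$, the sum of $n^{-|P|}$ over the placements needing both is $O_\eta(1/n)$. Indeed, if one is a piece, the other fixes the image of a vertex. If both are edges, there are $O(n^2)$ possible pieces and at least three images are fixed. Otherwise there are $O(n)$ possible pieces and at least two images are fixed.

Hence all pair loads are $O_\eta(1/n)$. Furthermore, given that $z$ is present, each other random choice affects its load by $O_\eta(1/n)$, and these bounds sum to $O_\eta(1)$. By the bounded differences inequality, with high probability every present item has load $1\pm O(\eta)$. Fix an outcome in which this and (R1)--(R4) hold.

Divide the weights by $1+O(\eta)$ and apply Lemma \ref{matching}. For each $i$ use the set of present items $(i,v)$ and $(i,t,v)$. For each $v$ use the set of present items $(i,v)$, $(i,t,v)$ and edges at $v$. The matching misses $O(\eta n)$ items in each of these sets. Together with the pinning it gives edge-disjoint partial embeddings of the factors. Call a chosen link \emph{active} if its knot has been placed.

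\step{Step 4: Embedding everything outside the active links.}
Cancel the labels of unusable edges, the roles in blocked cells, and the roles $(t,0)$ not used by the matching, along with their $(t,\ell)$. These cancellations are sparse. The unused edges of $G$ without a label also form a sparse set. Call $v$ \emph{idle} in $F_i$ if it is not the image of a vertex of $F_i$ and holds no inner role there. The idle pairs are sparse, since they come from blocked cells and missed items.

Call an unembedded vertex \emph{pending} unless it is an inner vertex of an active link. By (R1), for $i\in W_t$ the number $N_{i,t}$ of active links of type $t$ and the number of holders of each $(t,j)$ in $F_i$ are all $\delta n\pm O(\eta n)$. It follows that each factor has $O(\eta n)$ pending vertices.

Define the \emph{demand} of $v$ for $[t,j]$ as the number of factors in which $v$ holds $(t,j)$ if $v\in V_{a_j}$, or holds $(t,j+1)$ if $v\in V_{a_{j+1}}$. By (R1), it is within $O(\eta n)$ of the number of edges at $v$ with this label. Let $L(v)$ count the edges of factors with one end embedded at $v$ and the other end pending. Each factor contributes at most $2$ to
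\[
(\text{number of used edges at }v)+(\text{total demand of }v)+L(v).
\]
The first two terms add up to at least $2k-O(\eta n)$, so $L(v)=O(\eta n)$.

Now embed the pending vertices one at a time. Send a pending vertex $x$ of $F_i$ to a holder of an inner role of its color in $F_i$ that is joined by labeled edges to the images of the embedded neighbors of $x$. Cancel the role and the labels used. Avoid vertices that have been chosen $C\eta n$ times, where $C$ is a large constant independent of $\eta$. There are $O(n/C)$ such vertices. Throughout, each factor has lost $O(\eta n)$ roles and each vertex has lost $O(\eta n)+2C\eta n$ labels. So (R2) always provides a choice, and the changes are sparse.

\step{Step 5: Correcting the roles.}
In each $F_i$, cancel surplus holders until no inner role $(t,j)$ has more than $N_{i,t}$. There are $O(\eta n^2)$ cancellations, each with $\Omega(n)$ choices, so we can keep them sparse. The colorings are equitable, so in each part there are now exactly as many idle vertices as missing holders. Give the missing roles to the idle vertices. Each $(t,j)$ now has exactly $N_{i,t}$ holders in $F_i$.

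In each factor, every vertex $v$ is now either an image or the holder of one inner role. Let $p_i(v)$ be the profile of its preimage or role in $F_i$, and put
\[
D(v)=p(v)-\sum_i p_i(v),
\]
where $p(v)$ is the profile in $G$. For $v\in V_a$, the $b$-coordinate of $D(v)$ is the number of unused $ab$-edges at $v$ minus its total demand for labels of $ab$-edges. It is therefore $O(\eta n)$. The coordinates of $D(v)$ sum to zero because $G$ is $2k$-regular, and $\sum_{v\in V_a}D(v)=0$ by Condition \ref{cond}b).

If $a$ is settled, then $D(v)=0$ on $V_a$ by definition. If $a$ is flexible, take a spanning tree of the graph in the definition of flexibility. Write $D(v)=\sum z_{bc}(v)(\e_c-\e_b)$, summing over its edges. The coefficients are unique integers of size $O(\eta n)$, and $\sum_vz_{bc}(v)=0$. For each edge $bc$, pair the positive units of $z_{bc}$ with the negative units. If a pair $(u,u')$ lies in one cell, replace it by $(u,u'')$ and $(u'',u')$, where $u''$ lies in the next cell in a fixed cyclic order of the cells of $V_a$.

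For each pair $(u,u')$, take a factor given by (R4) in which the roles of $u$ and $u'$ are still unchanged, and exchange these two roles. This lowers $z_{bc}(u)$ by one and raises $z_{bc}(u')$ by one. Each vertex lies in $O(\eta n)$ pairs. As in Step 4, we can avoid overused factors and keep the changes sparse. At the end $D(v)=0$ for all $v$.

\step{Step 6: Completing the links.}
Give each unused edge of $G$ without a label any label for its pair of colors. For each $ab\in E(R)$, apply Lemma \ref{relabel} to the unused $ab$-edges, with $\mathcal A=\{V_a\}$, $\mathcal B=\{V_b\}$ and the demands as targets. Conditions \ref{labels} follow from (R3). The demands at $v$ sum to its degree because $D(v)=0$. The demands for $[t,j]$ sum to $\sum_iN_{i,t}$ on each side. So after a sparse relabeling every demand is met exactly.

Form the graphs $J_t$ from the final roles and labels. They are balanced, since $i$ has $N_{i,t}$ neighbors in each rim part, and a rim vertex has as many neighbors in each adjacent rim part as in $W_t$. They differ from the graphs in (R1) by $O(\eta n)$ edges at each vertex. As $\eta\ll\theta$, Lemma \ref{cells} decomposes each $J_t$ into wheels.

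For a wheel with hub $i$ and rim $v_0,\ldots,v_{\ell-1}$, take the active link of $F_i$ whose first vertex lies at $v_0$. Its last vertex lies at $\pi_t(v_0)$. Embed it as
\[
v_0\,v_1\cdots v_{\ell-1}\,\pi_t(v_0).
\]
Each spoke is used once, so each factor is mapped bijectively onto $V(G)$. Each rim edge is used once, so each remaining edge of $G$ is covered exactly once.
\end{proof}

\section{Complete Cyclic Multipartite Graphs}\label{cyclic}
In this section $R=C_g$, with colors in $\mathbb Z_g$ and $g\ge3$. Note that $C_{(n:3)}=K_{(n:3)}$.

\begin{definition}
In a $C_g$-colored $2$-regular graph $F$, a vertex of color $a$ is a \emph{source} if both its neighbors have color $a+1$, a \emph{sink} if both have color $a-1$, and \emph{straight} otherwise. Let $s_a(F)$ be the number of sources of color $a$. The coloring is \emph{level} if each color has as many sinks as sources.
\end{definition}

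Counting the edges at vertices of color $a$ shows that a coloring is level exactly when all pairs $a,a+1$ carry equally many edges. So level colorings are equitable, and for $g=3$ the converse holds too.

\begin{conditions}\label{polygon}
The $2$-regular graphs $F_1,\ldots,F_n$ of order $gn$ have level colorings such that
\[
s_a(F_i)\le\sum_{j\ne i}s_a(F_j)\qquad\text{for all }a\text{ and }i.
\]
\end{conditions}

\begin{lemma}\label{necessary}
If $K_{(n:3)}$ decomposes into $F_1,\ldots,F_n$, then Conditions \ref{polygon} can be satisfied.
\end{lemma}
\begin{proof}
Color the factors by the parts. A vertex has $n$ neighbors in each other part, so it is a sink as often as it is a source. Hence every source of $F_i$ is a sink of another factor.
\end{proof}

\begin{lemma}\label{sufficient}
Fix $g\ge3$ and let $n$ be large. If Conditions \ref{polygon} hold with $s_a(F_i)\le n/3$ for all $a$ and $i$, then $C_{(n:g)}$ decomposes into $F_1,\ldots,F_n$.
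\end{lemma}
\begin{proof}
Put $T_a=\sum_is_a(F_i)$. By the pigeonhole principle, applied to a rapidly decreasing sequence of $g+2$ constants, there are $\gamma\ll\kappa\ll1/g$ such that each color is either \emph{rich}, with $T_a>\kappa n^2$, or \emph{poor}, with $T_a\le\gamma^2n^2$. Call $F_i$ \emph{heavy} if $s_a(F_i)>\gamma n$ for some poor $a$. At most $g\gamma n$ factors are heavy.

Let $a$ be poor. List its sources factor by factor in positions $1,\ldots,T_a$, and list its sinks in the same order of factors. Pair the source in position $x$ with the sink in position $x+\max_is_a(F_i)$ modulo $T_a$. Since this maximum is at most $T_a/2$, the two members of each such \emph{couple} belong to different factors. We will place both members at one vertex of $V_a$, so that couples sharing a factor get different vertices.

Call a source or sink of poor color $a$ in $F_i$ \emph{fixed} if $s_a(F_i)<n/100$. The couples of color $a$ with no fixed member are the edges of a multigraph on the factors, of maximum degree at most $2n/3$. By Shannon's theorem \cite{Sh}, a loopless multigraph of maximum degree $\Delta$ has chromatic index at most $3\Delta/2$. So these couples can be placed in $V_a$.

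Place the other couples one at a time, in such a way that edges between fixed vertices get distinct images. At each step we avoid
\begin{itemize}
\item the at most $2n/3+n/50$ vertices of $V_a$ already used by one of the two factors;
\item the at most $\gamma n$ vertices that already carry at least $\gamma n$ of these couples;
\item the $O(\gamma n)$ vertices that would repeat the image of an edge between fixed vertices.
\end{itemize}
A choice always remains. The edges created in one step are distinct, because those at the source go to $V_{a+1}$ and those at the sink go to $V_{a-1}$.

Next, extend the placement of each heavy factor to a color-preserving bijection, and apply Lemma \ref{swap} to these factors in turn. The graph $B$ consists of the earlier heavy factors and the edges between fixed vertices of other factors, so it has degrees $O(\gamma n)$. Each rich color forms one class. For a poor color, the straight vertices form a class, and so do the sources and the sinks, separately, unless they are fixed. Every class has at least $n/100$ vertices. The heavy factors become edge-disjoint, and the profile placed at each vertex of a poor part is unchanged.

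Remove the heavy factors from $C_{(n:g)}$ to obtain $G$, and pin the fixed vertices of the other factors. Condition \ref{cond}a) holds with $\eps=O(\gamma)$, and b) holds because the colorings are level. A poor color is settled with $p_a=\e_{a-1}+\e_{a+1}$, since the sources and sinks at each vertex come in couples. For a rich color $a$, at least $\kappa n/2$ factors have at least $\kappa n/2$ sources of color $a$, and every factor has at least $n/3$ straight vertices of color $a$. So $a$ is $(\kappa/4)$-flexible after the heavy factors are removed. Theorem \ref{completion} completes the proof.
\end{proof}

\section{Colorings with Three Parts}
Here $g=3$. We remove the hypothesis $s_a(F_i)\le n/3$ from Lemma \ref{sufficient}, and express Conditions \ref{polygon} in terms of cycle lengths.

\begin{definition}\label{capacity}
Let $F$ be a $2$-regular graph of order $3n\ge0$ with $o$ odd cycles, and put $\tau(F)=(n-o)/2$. The \emph{weight} of an $\ell$-cycle is $\ell/2$ if $\ell$ is even and $(\ell-3)/2$ if $\ell$ is odd. The weights sum to $3\tau(F)$.

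Let $d(F)$ be the least number of cuts needed to pack the weights of the even cycles into three bins of size $\tau(F)$, where a cut splits a positive integer into two. Filling the bins in order shows that $d(F)\le2$. The \emph{capacity} of $F$ is
\[
\nu(F)=3\tau(F)-d(F).
\]
Let $\mu(F)$ be the number of cycles of $F$ whose length is not divisible by $3$. Thus $\mu(F)\le3n/4$.
\end{definition}

\begin{example}\label{excap}
A $C_3$-factor has $\mu=\nu=0$. A $[6,3^{n-2}]$-factor has $\tau=1$ and $d=2$, so $\mu=0$ and $\nu=1$. A $C_4$-factor has $\mu=3n/4$ and $\nu=3n/2$.
\end{example}

Let $S(F)$ be the set of vectors $(s_0,s_1,s_2)$ given by level colorings of $F$. It is closed under permuting entries, because $2s_a$ counts the vertices of color $a$ whose neighbors have equal colors. The \emph{total} of a vector is the sum of its entries. It is \emph{flat} if they differ by at most one.

We use two ways to lengthen a cycle at an edge colored $a,a+1$. A \emph{zigzag} replaces the edge by a path colored $a,a+1,a,a+1$. It adds a source of color $a$ and a sink of color $a+1$. A \emph{turn} replaces it by a path colored $a,a+1,a+2,a,a+1$, and adds only straight vertices.

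\begin{lemma}\label{range}
\leavevmode
\begin{enumerate}[a)]
\item Every vector in $S(F)$ has entries at most $\tau$ and total between $\mu$ and $\nu$.
\item $S(F)$ contains a flat vector of total $\mu$ and a flat vector of total $\nu$.
\item For each integer $\sigma$ with $\mu/3\le\sigma\le\tau$, $S(F)$ contains a flat vector with largest entry $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) A cycle without a source has length divisible by $3$, which gives the lower bound. Each cycle has as many sinks as sources. Its number of edges on each pair of colors, and its number of straight vertices of each color, have the parity of its length. So an odd cycle has a straight vertex of each color. Hence $s_a\le\tau$, and an odd cycle of weight $w$ has at most $w$ sources. An even cycle of weight $w$ that uses $j$ pairs has at least $2(j-1)$ straight vertices, and so at most $w-(j-1)$ sources. Halving the numbers of edges of the even cycles on each pair gives a packing as in Definition \ref{capacity}, with $\sum(j-1)$ cuts. So the total is at most $\nu$.

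b) Color each cycle of length divisible by $3$ without sources. Any other $\ell$-cycle can be colored with one source, of any color $a$, and one sink, of color $a-\ell$. Group these cycles into triples with equal length modulo $3$, and use each $a$ once in each triple. There remain $r\le2$ cycles with each nonzero residue. Pair them off, and use sources of colors $0,1$ for the first pair and $2,0$ for the second, so that each source matches the sink of its partner. This gives a flat vector of total $\mu$.

For $\nu$, take an optimal packing, and fill the remaining space with the weights of the odd cycles, split freely into integers. Associate bin $a$ with the pair $a,a+1$. Let a cycle have $u_a$ units in bin $a$. If it is odd, build it from a triangle with $u_a$ zigzags on each pair $a,a+1$. If it is even and uses $j$ bins, start from the closed walk that goes up through the $j$ corresponding pairs and back down, and add $u_a-1$ zigzags on each. Every pair receives $o+2\tau=n$ edges, and the total is $\nu$. If $d\le1$, the vector is flat by a). If $d=2$, fill the bins in order and start each even cycle at its first bin. This gives $(\tau,\tau-1,\tau-1)$.

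c) We use induction on the order. The case $\sigma=\tau$ follows from b), so let $\sigma<\tau$. If some cycle has length at least $6$, shorten it by $3$. This keeps $\mu$ and lowers $\tau$ by at most one. Apply induction and insert a turn. Otherwise $F$ has exactly $3\tau-\mu\ge3$ cycles of length $4$. Color three of them with vector $(1,1,1)$, and apply induction to the rest with $\sigma-1$.
\end{proof}

A \emph{reduction} replaces a $6$-cycle by a triangle, an $8$-cycle by a $5$-cycle, or an $\ell$-cycle with $\ell\ge9$ by an $(\ell-6)$-cycle. It keeps $\mu$ and lowers $\tau$ by one. If no reduction is possible, all lengths lie in $\{3,4,5,7\}$, and so $3\tau\le2\mu$.

\begin{lemma}\label{reduction}
If $F'$ is obtained from $F$ by a reduction and $z\in S(F')$, then $S(F)$ contains $z$ and $z+\e_b$ for every $b$.
\end{lemma}
\begin{proof}
To obtain $z$, insert turns. For $z+\e_b$ use the hexagon colored $b,b+1,b+2,b,b+2,b+1$, whose only source and only sink have color $b$. For a $6$-cycle, use it in place of the triangle. A $5$-cycle always has one source and one sink, of colors $a$ and $a+1$ for some $a$. So for an $8$-cycle, use the hexagon with a zigzag on that pair. For $\ell\ge9$, take an edge $uv$ of the shorter cycle and an edge $u'v'$ of the hexagon with the same colors, and replace them by $uv'$ and $u'v$.
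\end{proof}

\begin{lemma}\label{parity}
Let $n$ be large, $\tau(F)\ge0.32n$, $s\in S(F)$ and $\sigma=\lfloor0.3n\rfloor$. Then $S(F)$ contains the vector $z\in\{\sigma,\sigma+1\}^3$ with $z\equiv s\pmod2$.
\end{lemma}
\begin{proof}
If six successive reductions are possible, apply Lemma \ref{range}c) to the result, and add at most six unit vectors by Lemma \ref{reduction}. Otherwise, at most five reductions lead to a graph $F'$ with lengths in $\{3,4,5,7\}$. Put $\tau'=\tau(F')$.

A $4$-cycle is colored either on one pair, as a \emph{double} on that pair, or as $a-1,a,a+1,a$, a \emph{diamond} at $a$. A $5$-cycle is a triangle with one zigzag, which we call a \emph{single} on its pair. We color a $7$-cycle either as a diamond with a turn, or as a triangle with two singles on any pairs. Suppose there are $Q_a$ diamonds at $a$. Let $P_a$ be the number of singles plus twice the number of doubles on the pair $a,a+1$. The coloring is level exactly when $P_a+Q_a+Q_{a+1}=\tau'$ for all $a$, and it then has $\tau'-Q_a$ sources of color $a$. So to obtain a vector $y$ we need
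\[
Q_a=\tau'-y_a,\qquad P_a=y_a+y_{a+1}-\tau'.
\]
Let all $y_a$ be within one of $\sigma$. Then these numbers are positive, as $\tau'\le n/2$. Also $\sum Q_a$ is less than $3\tau'-\mu$, the number of cycles of length $4$ or $7$. Choose the diamonds, sparing a $7$-cycle if there is one. The other cycles supply doubles and some number $q$ of singles, of total weight $\sum P_a$. These can be distributed as required if and only if at most $q$ of the $P_a$ are odd. The number of odd $P_a$ has the parity of $q$, so if $q\ge2$ we may take $y=z$.

Suppose that $q\le1$. Then $F'$ has no $7$-cycle and has $q$ cycles of length $5$. If $F'=F$, the coloring that gives $s$ is of the kind described, so the parity condition holds for $s$ and hence for $z$. If $F'\ne F$ and the condition fails for $z$, then exactly $q+2$ of the $P_a$ are odd. Let $P_{a-1}$ and $P_a$ be among them. The condition holds for $y=z-\e_a$. In either case Lemma \ref{reduction} gives $z\in S(F)$.
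\end{proof}

\begin{lemma}\label{three}
Let $n$ be large and let $F_1,\ldots,F_n$ be $2$-regular graphs of order $3n$.
\begin{enumerate}[a)]
\item If Conditions \ref{polygon} can be satisfied, then
\begin{equation}\label{munu}
\mu(F_i)\le\sum_{j\ne i}\nu(F_j)\qquad\text{for all }i.
\end{equation}
\item The converse holds if at least six of the $F_i$ are not $C_3$-factors.
\item If Conditions \ref{polygon} can be satisfied, then they can be satisfied with all $s_a(F_i)\le n/3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part a) follows from Lemma \ref{range}a). So assume \eqref{munu}, and let $M=\mu(F_1)$ be the largest value of $\mu$. If $M=0$, use zero vectors throughout. Let $M\ge1$.

For $j\ge2$, let $T_j$ be the largest total not exceeding $M$ of a flat vector in $S(F_j)$. If $\nu(F_j)\le M$, then $T_j=\nu(F_j)$. Otherwise $T_j\ge M-4$. To see this, use Lemma \ref{range}c) with $\sigma=\lfloor M/3\rfloor$, or use the total $\mu(F_j)$ if that exceeds $3\sigma$. Also $T_j\ge1$ unless $F_j$ is a $C_3$-factor, because either $\mu(F_j)\ge1$ or Lemma \ref{reduction} gives $\e_0\in S(F_j)$.

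Suppose that $\sum_{j\ge2}T_j\ge M$. Write down the word $012012\cdots$ of length $M$, and cover it by intervals of lengths $T_2,\ldots,T_n$. Give $F_1$ the vector that counts the letters of the whole word, and give $F_j$ the vector that counts the letters of its interval. These vectors are flat, so they lie in the respective sets $S(F_j)$. They satisfy Conditions \ref{polygon} and have entries at most $\lceil n/4\rceil$, so we are done.

Now suppose that $\sum_{j\ge2}T_j<M$. By \eqref{munu}, some $T_j$, say $T_2$, is at least $M-4$. Hence $\sum_{j\ge3}T_j\le3$, and at most five factors are not $C_3$-factors. This proves b).

For c), take colorings that satisfy Conditions \ref{polygon} and have an entry greater than $n/3$. Then at least two factors have $\tau>n/12$, and one of them is some $F_j$ with $j\ge2$. If $M\le7$, then $F_j$ admits seven reductions. Lemmas \ref{range}b) and \ref{reduction} then give $T_j=M$, a contradiction. So $M\ge8$. For $j\ge3$ we have $T_j\le3<M-4$, and hence $T_j=\nu(F_j)$. Thus $\sum_{j\ge3}\nu(F_j)\le3$, and both $F_1$ and $F_2$ have $\tau\ge n/3-3$. Recolor these two factors by Lemma \ref{parity}. No difference $|s_a(F_1)-s_a(F_2)|$ increases, so Conditions \ref{polygon} still hold, and all entries are now at most $n/3$.
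\end{proof}

\section{Colorings with Four or More Parts}\label{four}
With at least four colors every color can be made flexible. The remaining task is to meet Condition \ref{cond}b) exactly.

\begin{lemma}\label{random}
Fix $m\ge4$. There are $\kappa>0$ and $N_0$ such that the following holds. Let $F$ be $2$-regular of order $N\ge N_0$, and triangle-free if $m=4$. For $ab\in E(K_m)$ let $x_{ab}$ be integers within $3$ of $N/\binom m2$, with sum $N$ and with $\sum_bx_{ab}$ even for each $a$. Then $F$ has a $K_m$-coloring with exactly $x_{ab}$ $ab$-edges, in which for all distinct $a,b,d$ at least $\kappa N$ vertices of color $a$ have profile $\e_b+\e_d$.
\end{lemma}
\begin{proof}
Give each vertex an independent random ordering of the colors. Partition $F$ into three independent sets and color them in turn, each vertex taking its first color that is not already on a neighbor. The color of a vertex depends only on choices within distance $2$. By symmetry, with high probability each pair of colors has $N/\binom m2\pm N^{2/3}$ edges.

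Fix in advance $\Omega(N)$ disjoint paths on three vertices. Each receives any given sequence of three distinct colors with probability at least $(m!)^{-5}$. Indeed, it suffices that its vertices list their intended colors first and that their outside neighbors list the adjacent intended colors last. If $F$ is triangle-free, the same holds for sequences $a,b,a$. So we may assume that each of these sequences occurs on $\Omega(N)$ of the paths. We now recolor the middle vertices of $O(N^{2/3})$ of them.

Changing a path $c,a,d$ to $c,b,d$ moves one vertex from color $a$ to color $b$. Use such changes to give each color $a$ exactly $\frac12\sum_bx_{ab}$ vertices. The errors in the edge counts now sum to zero at every color. They are therefore a sum of $O(N^{2/3})$ vectors of the form $ab+cd-ad-cb$ with $a,b,c,d$ distinct. To see this, use such vectors to clear every pair that avoids color $1$, except the pair $23$. The conditions at the colors then force the remaining errors to vanish.

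To remove one such vector, take paths colored $a,b,f$ and $c,d,f$, and exchange their middle colors. Here $f$ is a fifth color if $m\ge5$, and $f=a$ if $m=4$. The untouched paths supply the required profiles.
\end{proof}

\begin{lemma}\label{counts}
Fix $m\ge4$. There is $\kappa>0$ such that the following holds for large $n$. Let $x_{ab}$ be the edge multiplicities of a loopless $2n$-regular multigraph on the $m$ colors, and suppose that they differ by at most one. Then every $2$-regular graph $F$ of order $mn$ has an equitable $K_m$-coloring with exactly $x_{ab}$ $ab$-edges, in which for all distinct $a,b,d$ at least $\kappa n$ vertices of color $a$ have profile $\e_b+\e_d$.
\end{lemma}
\begin{proof}
Any coloring with these edge counts is equitable. For $m\ge5$, apply Lemma \ref{random}. Let $m=4$, and let $F$ consist of $q$ triangles and a triangle-free graph $F'$. If $F'$ has at least $N_0$ vertices, spread the triangles as evenly as possible over the four triples of colors, and apply Lemma \ref{random} to $F'$ with the remaining counts. The larger of the two portions supplies the profiles.

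Suppose that $F'$ has fewer than $N_0$ vertices. Identify the colors with $\mathbb Z_2^2$. In a regular multigraph on four vertices, opposite pairs have equal multiplicity. So $x_{ab}$ depends only on $\xi=a+b$, and we write it as $x_\xi$. The number $o$ of odd cycles of $F$ is even. The three integers $x_\xi-o/2$ differ by at most one and sum to $(4n-3o)/2\ge0$, so they are nonnegative.

On each odd cycle of $F'$, give three edges the three nonzero differences. Split the other edges of each cycle of $F'$ into pairs. There are $(4n-3o)/2$ pairs in all, and we give both edges the difference $\xi$ in $x_\xi-o/2$ of them. The differences sum to zero around each cycle, so they come from a proper coloring of $F'$. If it has $f_a$ vertices of color $a$, let $q-n+f_a=n/3\pm O(1)$ of the triangles omit color $a$. These four numbers sum to $q$. The resulting coloring is equitable and has $2x_\xi$ edges of difference $\xi$, so it has $x_\xi$ edges on each of the two corresponding pairs. The triangles supply the profiles.
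\end{proof}

\section{Main Result}
Let $k=\lfloor(m-1)n/2\rfloor$. We call a list $F_1,\ldots,F_k$ of $2$-regular graphs of order $mn$ \emph{realizable} if $K_{(n:m)}$ decomposes into $F_1,\ldots,F_k$, together with a $1$-factor when $(m-1)n$ is odd.

\begin{theorem}\label{main}
There is an absolute constant $v_0$ such that the following holds for all $m\ge2$ and $n\ge1$ with $mn\ge v_0$.
\begin{enumerate}[a)]
\item If $m=2$, a list is realizable if and only if all its members are bipartite.
\item If $m=3$, a list is realizable if and only if its members have equitable $3$-colorings with
\[
s_a(F_i)\le\sum_{j\ne i}s_a(F_j)\qquad\text{for all }a\text{ and }i.
\]
If at least six members are not $C_3$-factors, this holds if and only if
\[
\mu(F_i)\le\sum_{j\ne i}\nu(F_j)\qquad\text{for all }i.
\]
\item If $m\ge4$, every list is realizable.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $G$ be $K_{(n:m)}$, with a $1$-factor removed if $(m-1)n$ is odd. Any $t$ vertices of $G$ have at least $(1-2t/m)mn$ common neighbors. So Theorem \ref{KS}, with $\alpha=1/5$, covers all $m$ above an absolute constant. We may therefore fix $m$ and assume that $n$ is large.

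For $m=2$ the condition is clearly necessary. Conversely, bipartite $2$-regular graphs have equitable $K_2$-colorings. Both colors are flexible, since each has only one neighbor in $K_2$. Apply Theorem \ref{completion} with nothing pinned.

For $m=3$, combine Lemmas \ref{necessary}, \ref{sufficient} and \ref{three}.

Let $m\ge4$. If $m$ is odd, take a $2$-factorization of $K_m$, write out its factors in a fixed order $n^2$ times, and cut this sequence into $k$ blocks of length $n$. If $m$ is even, do the same with a $1$-factorization and blocks of length $2n$. When $m$ is even and $n$ is odd, a final block of length $n$ remains. It is an $n$-regular multigraph, so we can choose the removed $1$-factor to have its edge counts.

Each of the $k$ full blocks is a $2n$-regular multigraph whose multiplicities differ by at most one. Color $F_i$ by Lemma \ref{counts} with the multiplicities of the $i$th block. Then Condition \ref{cond}b) holds. Every color $a$ is flexible, since any $b,c$ are joined through a color $d\notin\{a,b,c\}$. Apply Theorem \ref{completion} with nothing pinned.
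\end{proof}

\section{Applications}
We first solve the problem studied in \cite{KP} for all large orders.

\begin{corollary}\label{HW}
Let $m\ge2$, let $mn$ be sufficiently large, and let $F,F'$ be $2$-regular graphs of order $mn$. Let $\alpha,\beta\ge0$ with $\alpha+\beta=\lfloor(m-1)n/2\rfloor$. The list of $\alpha$ copies of $F$ and $\beta$ copies of $F'$ is realizable if and only if neither of the following holds.
\begin{enumerate}[a)]
\item $m=2$, and a factor in the list has an odd cycle.
\item $m=3$, one of $F,F'$ is a $C_3$-factor, and the other is used exactly once and has a cycle whose length is not divisible by $3$.
\end{enumerate}
\end{corollary}
\begin{proof}
Only $m=3$ needs an argument. If $\alpha,\beta\ne1$, color all copies of a factor in the same way, and Conditions \ref{polygon} hold. Let $\alpha=1$. If $F'$ is a $C_3$-factor, the conditions say that $0\in S(F)$, which is equivalent to $\mu(F)=0$. Otherwise $\nu(F')\ge1$. Then \eqref{munu} holds, because $\mu(F)\le3n/4\le n-1$ and $\mu(F')\le\nu(F')$.
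\end{proof}

With three or more isomorphism types, other obstructions appear.

\begin{corollary}
For large $n$, a list for $K_{(n:3)}$ is realizable whenever at least $3n/4+1$ of its members are not $C_3$-factors. This bound is best possible when $4$ divides $n$.
\end{corollary}
\begin{proof}
Each such member has $\nu\ge1$, so \eqref{munu} holds. For sharpness, take one $C_4$-factor, $3n/4-1$ copies of the $[6,3^{n-2}]$-factor, and $C_3$-factors otherwise. By Example \ref{excap}, this list violates \eqref{munu}.
\end{proof}

\begin{example}
The inequalities \eqref{munu} alone do not characterize all lists. Let $F_1$ be a $[5^3,3^{n-5}]$-factor, let $F_2$ be a $[6^2,3^{n-4}]$-factor, and let the others be $C_3$-factors. Then $\mu(F_1)=3$ and $\nu(F_2)=4$, so \eqref{munu} holds. Since $S(F_1)=\{(1,1,1)\}$, a decomposition would give $F_2$ exactly three sources. One hexagon would have at most one source, and would therefore be level by itself. The other would then be level with at least two sources, contradicting $\nu(C_6)=1$. So this list is not realizable.
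\end{example}

Finally we turn to the graphs $C_{(n:g)}$, whose density $2/g$ can be arbitrarily small. Part a) below allows all lists of the factors that the constructions of \cite{KP} produce in these graphs. Part b) solves their Oberwolfach problem for large parts.

\begin{corollary}
Fix $g\ge3$ and let $n$ be large.
\begin{enumerate}[a)]
\item $C_{(n:g)}$ decomposes into any $n$ prescribed $2$-factors whose cycle lengths are multiples of $g$.
\item Let $F$ be $2$-regular of order $gn$. If $g$ is odd, $C_{(n:g)}$ decomposes into copies of $F$ if and only if every odd cycle of $F$ has length at least $g$. If $g$ is even, it does so if and only if $F$ is bipartite and either $n$ is even or $F$ has a cycle of length at least $g$.
\end{enumerate}
\end{corollary}
\begin{proof}
For a), color every cycle without sources and apply Lemma \ref{sufficient}.

In b), the conditions on odd cycles are clearly necessary. A cycle shorter than $g$ has an even number of edges between any two parts. So if $n^2$ is odd, some cycle must have length at least $g$.

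For sufficiency we designate some cycles as \emph{winding}. If $g$ is odd, these are the odd cycles. If $g$ is even, we take none when $n$ is even, and one cycle of length at least $g$ when $n$ is odd. Write each cycle length $\ell$ as $g+2w$ if the cycle is winding and as $2w$ otherwise. The number of winding cycles has the parity of $n$, so $\sum w\equiv0\pmod g$.

Color the cycles with $w=0$ without sources. A cycle with $w>0$ can be colored with one source, of any color $a$, and one sink, of color $a+w$, joined by paths of lengths $w$ and $\ell-w$. Group these cycles into $g$-tuples with equal $w$ modulo $g$, and use each $a$ once in each tuple. Fewer than $g^2$ cycles remain. List them, and give each source the color of the preceding sink. Since $\sum w\equiv0$, the last sink matches the first source, so the coloring is level. At most $gn/4$ cycles have $w>0$, so $s_a(F)\le n/4+g^2$. Color all $n$ copies of $F$ in this way and apply Lemma \ref{sufficient}.
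\end{proof}

\end{document}
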